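\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xt}{\widetilde{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ob}{{\mathbf 1}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Gp}{\Gamma_{\!+}}
\newcommand{\Gf}{\Gamma_{\!f}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\ord}{\operatorname{ord}}
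\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}
\title[Descent formula for nearby cycles]{The exact range of the descent formula\\ for nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Saito's descent theorem computes the motivic and Hodge-theoretic classes of the Milnor fiber of a Newton non-degenerate function from its principal part. We determine the principal parts for which this formula holds whatever the higher order terms are, without assuming that the singularity is isolated or that the function is convenient. They are given by a finite condition on face polynomials, called diagonal non-degeneracy. Under this condition the principal part also determines every cohomology group of the Milnor fiber as a mixed Hodge structure with monodromy. If the condition fails, higher order terms involving one more variable make the Euler characteristic of the Milnor fiber unbounded. For isolated singularities the condition means that the Milnor number equals the Newton number.
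\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $f=\sum_v a_vx^v$ be a non-zero holomorphic function germ at the origin of $X:=\C^n$ with $f(0)=0$, and let $F_f$ be its Milnor fiber. We write $\Gp$ for the Newton polyhedron of $f$ and $\Gf$ for the union of its compact faces. For $\si\subset\Gp$, set $f_\si:=\sum_{v\in\si}a_vx^v$. The polynomial $p:=f_{\Gf}$ is the {\it principal part} of $f$.

Let $\si\les\Gf$ be a non-empty compact face. It spans a vector space $V(\si)$, of dimension $d(\si)=\dim\si+1$. Let $k(\si)$ be the number of variables occurring in $f_\si$. Let $\ell_\si$ be the linear form on $V(\si)$ equal to $1$ on $\si$, and define $\de_\si\in\Z_{>0}$ by $\ell_\si(V(\si)\cap\Z^n)=\de_\si^{-1}\Z$. We denote by $\Tb_\si$ and $\X_\si$ the tori with character groups $V(\si)\cap\Z^n$ and ${\rm Ker}\,\ell_\si\cap\Z^n$. Choosing a vertex $v$ of $\si$, put
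$$\Xt_\si^\circ:=\{f_\si=1\}\subset\Tb_\si,\qquad \X_\si^{\rm pr}:=\{x^{-v}f_\si=0\}\subset\X_\si.$$
An element $\zeta\in\mu_{\de_\si}$ acts on the first variety by $x^\nu\mapsto\zeta^{\de_\si\ell_\si(\nu)}x^\nu$, and trivially on the second. The {\it descent formula} for the motivic Milnor fiber $\Sc_{f,0}$ is
\begin{equation}
\Sc_{f,0}=\sum_{\si\les\Gf}(1-\Lb)^{k(\si)-d(\si)}\bigl([\Xt_\si^\circ]+(1-\Lb)[\X_\si^{\rm pr}]\bigr).\tag{1}
\end{equation}
Its counterpart in the Grothendieck ring $K_0^{T_s}({\rm MHS})$ of mixed Hodge structures with an automorphism of finite order is
\begin{equation}
[\chi(F_f,\Q),T_s]=\sum_{\si\les\Gf}(1-\theta)^{k(\si)-d(\si)}\bigl(\chi_c(\Xt_\si^\circ)+(1-\theta)\chi_c(\X_\si^{\rm pr})\bigr),\tag{2}
\end{equation}
where $\theta:=[\Q(-1)]$, and $T_s$ is the semisimple part of the monodromy.

Saito \cite[Theorems 1 and A.2]{Sa} proved (1) and (2) for {\it Newton non-degenerate} $f$, that is, when no $f_\si$ with $\si\les\Gf$ has a critical point in $(\C^*)^n$. (The last factor of (2) is then $(-1)^{\dim\si}\psi_\si$ in his notation, see \cite[Remark 2.2b and (2.3.6)]{Sa}.) Related formulas are found in \cite{Gu}, \cite{MT}, \cite{Stee}, \cite{BN}, \cite{LN}, and applications to Jordan blocks and spectral pairs in \cite{Stap}, \cite{JKSY}. These results assume Newton non-degeneracy. The right-hand sides of (1) and (2) are however defined for every $f$, and we ask which hypothesis is actually needed.

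For $I\subset\{1,\dots,n\}$, let $\R^I\subset\R^n$ be spanned by the unit vectors $\ee_i$ with $i\in I$, and set $\Tb_I:=\{x\in\C^n\mid x_i\ne0\Leftrightarrow i\in I\}$. For a face $\si$ of $\Gp$, {\it not necessarily compact}, let $C(\si)$ be the closed cone generated by $\si$, and set
$$J(\si):=\{j\mid\si+\ee_j\subset\si\},\qquad\si^c:=\{v\in\si\mid v_j=0\ \text{for}\ j\in J(\si)\}.$$
Thus $\si^c$ is a compact face (possibly empty), equal to $\si$ if $\si$ is compact. Put $\ob:=(1,\dots,1)$.

\msn
{\bf Definition.} A pair $(\si,I)$ is {\it diagonal} if $\si\cap\R^I$ is non-empty and compact, and $C(\si)$ meets $\ob+\R^I_{\ges0}$. We say that $f$ is {\it diagonally non-degenerate} if, for every diagonal pair $(\si,I)$, the function $f_{\si^c}$ on $\C^n$ has no critical point in $\Tb_I$.

\medskip
This is a finite set of conditions on $p$. It follows from Newton non-degeneracy, since $f_{\si^c}$ restricts to $f_{\si\cap\R^I}$ on $\Tb_I$. It is strictly weaker: the $\X_\si^{\rm pr}$ may have arbitrary hypersurface singularities (Example 3.3a).

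We also lift (2) from the Grothendieck ring to the cohomology groups. Let $\af$ be the ideal generated by the $x^v$ with $v\in\Gp\cap\Z^n$. Its normalized blow-up $\pi:\X\to X$ is the toric modification given by the dual fan of $\Gp$, and $E:=\pi^{-1}(0)$ is the union of the orbits $\X_\si$ for $\si\les\Gf$. Let $\Lc$ be the total space of the invertible sheaf $\af\OO_\X$, and $\Theta:\Lc\to\C$ the function induced by $\af\OO_\X\subset\OO_\X$. Then $f$ defines a section $s_f$ of $\Lc$ near $E$ with $\Theta\circ s_f=f\circ\pi$. The section defined by $x^v$ vanishes on $\X_\si$ unless $v\in\si$, so $s_f|_E=s_p|_E$. Set
$$H^j_p:=H^j\bigl(E,(s_p|_E)^*\psi_\Theta\Q_\Lc\bigr).$$
This is a mixed Hodge structure with monodromy which depends only on $p$. For every $f$ there is a natural {\it descent morphism} of mixed Hodge structures
\begin{equation}
H^j_p\to H^j(F_f,\Q),\tag{3}
\end{equation}
commuting with the monodromy, see 2.4. Our first result is the following.

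\msn
{\bf Theorem 1.} {\it If $f$ is diagonally non-degenerate, then the formulas $(1)$ and $(2)$ hold, and $(3)$ is an isomorphism for every $j$.}

\medskip
This is not obtained by deforming $f$ to a Newton non-degenerate function, since such a deformation may change the Euler characteristic of $F_f$ (Example 3.3b).

The hypothesis of Theorem 1 is optimal among the conditions on $p$. Let $\Fc(p)$ be the set of holomorphic germs with principal part $p$ in variables $x_1,\dots,x_m$, where $m\ges n$ is arbitrary. The right-hand sides of (1) and (2) are the same for all of them.

\msn
{\bf Theorem 2.} {\it The following conditions on a principal part $p$ are equivalent.
\begin{itemize}
\item[(a)] It is diagonally non-degenerate.
\item[(b)] The formula $(1)$ holds for every polynomial $f\in\Fc(p)$.
\item[(c)] The formula $(2)$ holds for every $f\in\Fc(p)$.
\item[(d)] For each $j$, the mixed Hodge structure $H^j(F_f,\Q)$ with its monodromy is independent of $f\in\Fc(p)$ up to isomorphism.
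\item[(e)] The Euler characteristics $\chi(F_f)\in\Z$ of the polynomials $f\in\Fc(p)$ in $n+1$ variables are bounded.
\end{itemize}}

\medskip
So either the descent formula holds on all of $\Fc(p)$, or no formula in terms of $p$ can give even the Euler characteristic. One cannot replace $n+1$ by $n$ in (e), see Example 3.3c.

For an isolated singularity we get a statement about a single function. Let $\mu(f)$ and $\nu(f)$ be the Milnor and Newton numbers, so that $\mu(f)\ges\nu(f)$ by Kouchnirenko \cite{Ko}.

\msn
{\bf Corollary 1.} {\it Assume $\mu(f)<\infty$. Then the following are equivalent$\,:$ $f$ is diagonally non-degenerate$\,;$ $(3)$ is bijective for every $j\,;$ $\mu(f)=\nu(f)$. In particular, $(1)$ and $(2)$ hold whenever $\mu(f)=\nu(f)$.}

\medskip
The equality $\mu(f)=\nu(f)$ follows from the inner non-degeneracy of Wall \cite{Wa}. Mondal \cite{Mo} showed that it is equivalent to a condition on the initial forms of the partial derivatives of $f$. Both conditions force the singularity to be isolated, see \cite{Stev}. The idea of testing a face polynomial on the tori $\Tb_I$ is Wall's; our definition differs from his in the choice of the pairs $(\si,I)$. We do not know whether, for a single isolated singularity, the equality (2) alone implies $\mu(f)=\nu(f)$.

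In Section 1 we prove (1), by partitioning the space of arcs with the aid of a linear program. In Section 2 we compare diagonal non-degeneracy with a Thom condition, using a Koszul complex with fractional exponents. In Section 3 we deduce the main theorems and give examples.

\msn
{\bf Convention.} For $w\in\R^n_{\ges0}$, set $|w|:=\sum_iw_i$ and $e(w):=\min\langle w,\Gp\rangle$, and let $\si(w)$ be the face where this minimum is attained. If $\si=\si(w)$, then $J(\si)=\{j\mid w_j=0\}$. The cone $C(\si)$ is generated by the vertices of $\si$ and the $\ee_j$ with $j\in J(\si)$. For a diagonal pair we have $I\ne\emptyset$ and $I\cap J(\si)=\emptyset$. We put $0^0=1$ and $\infty\cdot0=0$.

\head{1. Arcs and diagonal pairs}
This section is devoted to the motivic formula (1).

\msn
{\bf 1.1. Motivic Milnor fibers.} We work in the Grothendieck ring of complex varieties with good $\widehat\mu$-action, with $\Lb$ inverted, see \cite[2.4]{DL}. In this ring a linear representation of dimension $r$ has class $\Lb^r$. Hence a torus of dimension $r$ on which $\widehat\mu$ acts by translations has class $(\Lb-1)^r$.

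Let $\mu_m$ act on $J_m:=(t\,\C[t]/(t^{m+1}))^n$ by $t\mapsto\zeta t$. Set
$$\Zc_m:=\{\ga\in J_m\mid f(\ga)\equiv t^m\bmod t^{m+1}\},\qquad Z_f(T):=\sum_{m\ges1}[\Zc_m]\,\Lb^{-nm}T^m.$$
By definition $\Sc_{f,0}=-\lim_{T\to\infty}Z_f(T)$. Here the limit is the linear map which sends a product of $r$ series of the form $\Lb^aT^b/(1-\Lb^aT^b)$, $b>0$, to $(-1)^r$. If $f$ is a polynomial, a theorem of Denef and Loeser (see \cite[3.5]{DL}) says that
\begin{equation}
\chi_c(\Sc_{f,0})=[\chi(F_f,\Q),T_s]\quad\text{in}\ K_0^{T_s}({\rm MHS}).\tag{1.1.1}
\end{equation}

\msn
{\bf 1.2. A partition of the arcs.} Let $\ga\in(t\,\C[[t]])^n$ be an arc. Set $o_i:=\ord\ga_i\in\Z_{>0}\cup\{\infty\}$ and $e(\ga):=\min\langle o,\Gp\rangle$. Assume that $e:=e(\ga)$ is finite. It is then a positive integer, and the minimum is attained on a compact face $\tau$. Put
$$\Pi_e:=\{w\in\R^n_{\ges0}\mid\langle w,v\rangle\ges e\ \text{for every vertex}\ v\ \text{of}\ \Gp\},$$
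$$Q_\ga:=\{w\in\Pi_e\mid w_i\les o_i\ \text{for all}\ i\}.$$
Since the vertices lie in $\N^n$, the polyhedron $Q_\ga$ contains $(\min(o_i,e))_i$, and it is stable under replacing $w_i$ by $\min(w_i,e)$.

Order $\R^n$ lexicographically by $(|w|,w_1,\dots,w_n)$. Let $w$ be the least element of $Q_\ga$, and set $I:=\{i\mid w_i=o_i\}$. We call $(w,I)$ the {\it type} of $\ga$. We have $w_i\les e$ for all $i$, so the type depends only on the numbers $\min(o_i,e+1)$. Thus there are finitely many types for each $e$.

\msn
{\bf Lemma 1.2.} {\it {\rm(i)} We have $e(w)=e$, and $(\si(w),I)$ is a diagonal pair.

{\rm(ii)} An arc $\ga'$ has $e(\ga')=e$ and type $(w,I)$ if and only if}
\begin{equation}
\ord\ga'_i=w_i\ \ (i\in I),\qquad\ord\ga'_i>w_i\ \ (i\notin I).\tag{1.2.1}
\end{equation}

\msn
{\it Proof.} For $v\in\tau$ we have $e\les\langle w,v\rangle\les\langle o,v\rangle=e$. So $e(w)=e$ and $\tau\subset\si(w)\cap\R^I$. The opposite inclusion holds because $w$ and $o$ agree on $I$. Hence $\si(w)\cap\R^I=\tau$ is non-empty and compact.

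The point $w$ minimizes the linear form $\langle\,\cdot\,,\ob\rangle$ on $Q_\ga$. By Farkas' lemma, $\ob$ is a non-negative combination of the inner normals of those constraints which are equalities at $w$. These normals are the vertices of $\si(w)$, the $\ee_j$ with $w_j=0$, and the $-\ee_i$ with $i\in I$. This proves (i).

The condition (1.2.1) is clearly necessary. If it holds, then $e(\ga')\ges e$, with equality since $\tau\subset\R^I$. Moreover $Q_{\ga'}$ and $Q_\ga$ coincide near $w$. If $Q_{\ga'}$ contained an element $w'$ less than $w$, then $w+\ep(w'-w)$ would be an element of $Q_\ga$ less than $w$ for small $\ep>0$. So $w$ is the least element of $Q_{\ga'}$, and (ii) follows.

\msn
{\bf 1.3. Equidistribution.} For $m\ges e$, set
$$\Zc_{m,e}:=\{\ga\in\Zc_m\mid e(\ga)=e\},$$
$$\Y_{m,e}:=\{\ga\in J_m\mid e(\ga)=e,\ f(\ga)\equiv0\bmod t^{e+1}\}.$$
Then $\Zc_m$ is the disjoint union of the $\Zc_{m,e}$ for $e\les m$.

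\msn
{\bf Proposition 1.3.} {\it If $f$ is diagonally non-degenerate and $m>e$, we have, with the $\mu_m$-actions,}
$$[\Y_{m,e}]=\Lb^{m-e}\,[\Zc_{m,e}].$$

\msn
{\it Proof.} Fix a type $(w,I)$, and set $\si:=\si(w)$. For $\ga$ of this type, let $\xi\in\Tb_I$ have as coordinates the leading coefficients of the $\ga_i$, $i\in I$. Let $j\notin J(\si)$, and let $v\in\Gp\cap\Z^n$ with $v_j>0$. By (1.2.1), the order of $\ga^{v-\ee_j}$ is at least $e-w_j$. Equality holds if and only if $v\in\si$ and $v-\ee_j\in\R^I$, and then $v\in\si^c$. Therefore
\begin{equation}
\dd_jf(\ga)=\dd_jf_{\si^c}(\xi)\,t^{e-w_j}+\text{(terms of higher order)}.\tag{1.3.1}
\end{equation}
By Lemma 1.2\,(i) and the hypothesis, $c:=\dd_jf_{\si^c}(\xi)$ is non-zero for some $j$. Take the least such $j$. We have $j\notin J(\si)$, since $x_j$ occurs in $f_{\si^c}$. By (1.3.1), $b:=w_j$ is an integer, and $1\les b\les e$.

Let $\Y'\subset\Y_{m,e}$ be the set of jets with given $(w,I,j)$. It is locally closed by Lemma 1.2\,(ii), and it is stable under $\mu_m$. Adding an element $\de\in t^{b+1}\C[[t]]$ to $\ga_j$ changes neither the condition (1.2.1) nor $\xi$. So (1.3.1) gives
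\begin{equation}
f(\ga+\de\ee_j)-f(\ga)=\de\int_0^1\dd_jf(\ga+s\de\ee_j)\,ds=\de\cdot(c\,t^{e-b}+\cdots).\tag{1.3.2}
\end{equation}
In particular $\Y'$ is stable under these translations. Let $D$ be the vector space spanned by $t^{b+1},\dots,t^{b+m-e}$, and note that $b+m-e\les m$. We get $\Y'=B\times D$, where $B$ is defined by the vanishing of the corresponding coefficients of $\ga_j$.

Let $\beta\in B$ and $\de=\sum\de_kt^k\in D$. By (1.3.2), for $1\les k\les m-e$, the coefficient of $t^{e+k}$ in $f(\beta+\de\ee_j)$ is the sum of $c\,\de_{b+k}$ and a regular function of $\beta,\de_{b+1},\dots,\de_{b+k-1}$. Here $c$ is an invertible function on $B$. Hence $(\beta,\de)\mapsto(\beta,f(\beta+\de\ee_j))$ is a $\mu_m$-equivariant isomorphism
$$\Y'\cong B\times\bigl(t^{e+1}\C[t]/(t^{m+1})\bigr).$$
It sends $\Y'\cap\Zc_{m,e}$ onto $B\times\{t^m\}$. We conclude by summing over $(w,I,j)$.

\msn
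{\bf 1.4. Calculation of the zeta function.} We now count jets by their orders, as Denef and Hoornaert \cite{DH} and Guibert \cite{Gu} do in the non-degenerate case. For $\tau\les\Gf$, let $\eta_\tau$ be the cone of the $w\in\R_{\ges0}^n$ with $\si(w)\supset\tau$. It has dimension $n-d(\tau)+1$, and its relative interior $\eta_\tau^\circ$ is contained in $\R_{>0}^n$. Regarding $\Lb$ for the moment as an indeterminate, set
$$R_\tau(T):=(\Lb-1)^{n-d(\tau)}\sum_{w\in\eta_\tau^\circ\cap\Z^n}\Lb^{-|w|}T^{e(w)}\ \in\ \Z((\Lb^{-1}))[[T]].$$

\msn
{\bf Lemma 1.4.} {\it The series $R_\tau(T)$ is a $\Z[\Lb^{\pm1}]$-linear combination of products as in $1.1$, and its limit is $-(1-\Lb)^{k(\tau)-d(\tau)}$.}

\msn
{\it Proof.} The function $e(w)$ is linear on $\eta_\tau$. The face on which it vanishes is spanned by the $n-k(\tau)$ vectors $\ee_j$ such that $x_j$ does not occur in $f_\tau$. Take a smooth subdivision of $\eta_\tau$ which leaves this face undivided. Each cone meeting $\eta_\tau^\circ$ contributes the product of the $\Lb^{-|w|}T^{e(w)}/(1-\Lb^{-|w|}T^{e(w)})$ over its primitive generators $w$. The factors with $e(w)=0$ are equal to $(\Lb-1)^{-1}$, and their number is at most $n-k(\tau)\les n-d(\tau)$. This gives the first assertion.

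By Stanley's reciprocity theorem \cite{Stan}, we have an equality of rational functions
$$\sum_{w\in\eta_\tau^\circ\cap\Z^n}\Lb^{-|w|}T^{e(w)}=(-1)^{n-d(\tau)+1}\sum_{w\in\eta_\tau\cap\Z^n}\Lb^{|w|}T^{-e(w)}.$$
The value of the last sum at $T=\infty$ is the sum over the face $e(w)=0$, which is $(1-\Lb)^{k(\tau)-n}$. The second assertion follows.

\msn
{\bf Proposition 1.4.} {\it If $f$ is diagonally non-degenerate, then
\begin{equation}
Z_f(T)=\sum_{\tau\les\Gf}R_\tau(T)\Bigl([\Xt_\tau^\circ]+(\Lb-1)[\X_\tau^{\rm pr}]\,\frac{\Lb^{-1}T}{1-\Lb^{-1}T}\Bigr),\tag{1.4.1}
\end{equation}
and the formula $(1)$ holds.}

\msn
{\it Proof.} Consider the $e$-jets with a given order vector $o\in\{1,\dots,e,\infty\}^n$, where $\min\langle o,\Gp\rangle=e$ is attained on $\tau$. Set $P:=\{i\mid o_i<\infty\}$. These jets form the product of the torus $\Tb_P$ of leading coefficients with a vector space of dimension $q:=\sum_{i\in P}(e-o_i)$. We have $f(\ga)\equiv f_\tau(\xi)\,t^e$ modulo $t^{e+1}$, where $\xi\in\Tb_P$ is the vector of leading coefficients.

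The character groups of $\X_\tau$ and $\Tb_\tau$ are saturated in $\Z^P$. So there are isomorphisms of tori
$$\Tb_P\cong\Tb_\tau\times(\C^*)^{|P|-d(\tau)},\qquad\Tb_\tau\cong\X_\tau\times\C^*.$$
A root of unity $\zeta$ acts on $\Tb_P$ by a translation, hence factor by factor. On $\Tb_\tau$ it acts by $x^\nu\mapsto\zeta^{e\ell_\tau(\nu)}x^\nu$. This is trivial on $\X_\tau$, and for $\zeta\in\mu_e$ it is the action of $\zeta^{e/\de_\tau}\in\mu_{\de_\tau}$ defined in the introduction. The contributions of $o$ to $[\Zc_{e,e}]$ and to $[\Y_{e,e}]$ (with the action of any $\mu_m$ on the latter) are therefore
$$(\Lb-1)^{|P|-d(\tau)}\Lb^q\,[\Xt_\tau^\circ]\qquad\text{and}\qquad(\Lb-1)^{|P|-d(\tau)+1}\Lb^q\,[\X_\tau^{\rm pr}].$$
Apply the identity $\Lb^{-e}=(\Lb-1)\sum_{k>e}\Lb^{-k}$ to each index outside $P$. It shows that the sum of the $(\Lb-1)^{|P|-d(\tau)}\Lb^{q-ne}$, over the $o$ with given $e$ and $\tau$, is the coefficient $R_{\tau,e}\in\Z[\Lb^{\pm1}]$ of $T^e$ in $R_\tau(T)$. Thus
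$$[\Zc_{e,e}]\,\Lb^{-ne}=\sum_\tau R_{\tau,e}\,[\Xt_\tau^\circ],\qquad[\Y_{e,e}]\,\Lb^{-ne}=\sum_\tau R_{\tau,e}\,(\Lb-1)[\X_\tau^{\rm pr}].$$

For $m>e$ we have $[\Y_{m,e}]=[\Y_{e,e}]\,\Lb^{n(m-e)}$. So Proposition 1.3 gives
$$[\Zc_{m,e}]\,\Lb^{-nm}=[\Y_{e,e}]\,\Lb^{-ne}\,\Lb^{-(m-e)}.$$
Summing over $m$ and $e$, we get (1.4.1). Its limit is computed by Lemma 1.4, and this gives (1).

\msn
{\bf Remark 1.4.} A jet as above has a center in $\X_\tau\subset E$, namely the image of its leading coefficients. All the isomorphisms used in 1.3 and 1.4 preserve this center. So (1.4.1) and (1) hold also in the Grothendieck ring of varieties over $E$, which is the setting of \cite[Theorem A.2]{Sa}.

\head{2. Relation to the Thom condition}
Here we study the deformations of $f$ inside the ideal $\af$. No non-degeneracy is assumed.

\msn
{\bf 2.1. The condition (T).} Let $x^v$ $(v\in A)$ be the minimal monomial generators of $\af$. The set $A$ contains $\Gf\cap\Z^n$. Let $\mf$ be the maximal ideal of $\C\{x\}$, and set
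$$\rho(x):=\max_{v\in A}|x^v|,\qquad Z:=\{\rho=0\}.$$
Let $S$ be the vector space spanned by the monomials $x^v$ and $x_ix^v$ for $v\in A$, $1\les i\les n$. Define a function on $X\times S$ by
$$G(x,h):=f(x)+h(x).$$
It vanishes on $Z\times S$, and $dG\ne0$ outside $Z\times S$. We consider the condition
\begin{equation}
\rho(x)=o\bigl(\|\nabla(f+h)(x)\|\bigr)\quad\text{as}\ (x,h)\to(0,0).\tag{T}
\end{equation}
This is Thom's condition for $G$ along $\{0\}\times S$ at the origin. It fails if and only if there is a sequence $(x,h)\to(0,0)$ with $x\notin Z$ and $\nabla(f+h)(x)=O(\rho(x))$.

{\it The condition {\rm(T)} depends only on $f$ modulo $\mf\af$.} Indeed, suppose that we add $\sum_vq_vx^v$ to $f$, where $q_v\in\mf$. At a given point $x^0$, subtract $\sum_vq_v(x^0)x^v$ from $h$. The gradient at $x^0$ then changes only by $O(\rho(x^0))$.

We will use the theorem of Brian\c con, Maisonobe and Merle \cite{BMM} that any Whitney stratification of the zero set of a holomorphic function $g$ on a manifold satisfies Thom's condition. This means that any limit of the lines $\C\,dg$ at a point of a stratum annihilates the tangent space of the stratum.

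\msn
{\bf 2.2. Koszul complexes with fractional exponents.} The use of Koszul complexes over Cohen--Macaulay semigroup rings goes back to \cite{Ko}. Here the exponents are shifted by a rational point of $C(\si)\cap(\ob+\R^I_{\ges0})$, since this set need not contain a lattice point.

\msn
{\bf Proposition 2.2.} {\it If $f$ satisfies {\rm(T)}, then it is diagonally non-degenerate.}

\msn
{\it Proof.} We may assume $f=\sum_{v\in A}a_vx^v$. Suppose that $(\si,I)$ is a diagonal pair and that $\xi\in\Tb_I$ is a critical point of $f_{\si^c}$. We show that (T) fails.

Choose $u\in C(\si)\cap\Q^n$ with $u_i\ges1$ for $i\in I$ and $u_i=1$ for $i\notin I$. Write $\si=\si(w)$ with $w\in\Q^n_{\ges0}$. We have $w\ne0$, so $\langle w,u\rangle>0$, and hence $e(w)>0$. Normalize $w$ by $e(w)=1$.

\smallskip
{\it Step 1. The complex.} Let $K\subset\R^n\times\R$ be the cone generated by $(0,1)$, the $(\ee_i,0)$, and the $(v,-1)$ for $v\in A$. Its dual is the closed cone over $\Pi_1\times\{1\}$, with $\Pi_1$ as in 1.2. So $K$ consists of the $(m,l)$ such that
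\begin{equation}
m_i\ges0\ \ (1\les i\les n),\qquad\langle w',m\rangle+l\ges0\ \ (w'\ \text{a vertex of}\ \Pi_1).\tag{2.2.1}
\end{equation}
We write $x^mz^l$ for the monomial with exponent $(m,l)$, and call $\langle w,m\rangle+l$ its {\it weight}. Weights are non-negative on $K$. Since $u\in C(\si)$, the vector $\widehat u:=(u,-\langle w,u\rangle)$ belongs to $K$, and its weight is $0$.

With new variables $\alpha_v$ $(v\in A)$ and $\beta_1,\dots,\beta_n$, set
$$R:=\C[K\cap\Z^{n+1}][\alpha,\beta],\qquad F:=\sum_{v\in A}\alpha_vx^v/z+\sum_{i=1}^n\beta_ix_i\in R.$$
Note that $R[1/z]=\C[x,z^{\pm1},\alpha,\beta]$. For $P\subset\{1,\dots,n\}$, let $M_P$ be the $R$-module spanned over $\C[\alpha,\beta]$ by the monomials with exponents in
$$K_P:=\{(m,l)\in K\cap(\widehat u+\Z^{n+1})\mid m_i>0\ \text{for}\ i\in P\}.$$
We get a complex $C^\bullet$ of $R$-modules, with
$$C^k:=\bigoplus_{|P|=k}M_P\,\bigwedge_{i\in P}\frac{dx_i}{x_i},\qquad\text{and differential}\quad\sum_ix_i\dd_iF\,\frac{dx_i}{x_i}\wedge.$$

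\smallskip
{\it Step 2. Each $M_P$ is a maximal Cohen--Macaulay $R$-module.} This is the argument for conic modules, see \cite{BG}. Take an integer $N$ with $N\ges|w'|$ for all vertices $w'$ of $\Pi_1$, and set $\de:=\ep\,(\sum_{i\in P}\ee_i,-N)$. The linear forms in (2.2.1) take discrete sets of values on $\widehat u+\Z^{n+1}$. So, for a sufficiently small rational $\ep>0$,
$$K_P=(K+\de)\cap(\widehat u+\Z^{n+1}).$$
Translating by $-\de$, we see that $M_P$ is isomorphic to a direct summand of $\C[K\cap q^{-1}\Z^{n+1}][\alpha,\beta]$ for a suitable integer $q$. This ring is finite over $R$, and is Cohen--Macaulay by Hochster's theorem \cite{Ho}. The assertion follows.

\smallskip
{\it Step 3. The module $H^n(C^\bullet)$ has no $z$-torsion.} The contraction with $x_i\dd_i$ preserves $C^\bullet$, and gives a homotopy between the multiplication by $x_i\dd_iF$ and zero. So the cohomology of $C^\bullet/zC^\bullet$ is supported on
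$$W:=\{z=x_1\dd_1F=\cdots=x_n\dd_nF=0\}\subset{\rm Spec}\,R.$$
Let $O$ be a torus orbit of ${\rm Spec}\,\C[K\cap\Z^{n+1}]$ on which $z$ vanishes. It corresponds to a face $K'$ of $K$ not containing $(0,1)$, with $\dim K'=\dim O$. The span of $K'$ does not contain $(0,1)$, so it projects injectively to $\R^n$. It is generated by the exponents of those monomials of $F$ which do not vanish on $O$. Hence, at each point of $O$, the equations $x_i\dd_iF=0$ form a linear system of rank $\dim O$ in $(\alpha,\beta)$. It follows that $\dim W\les|A|+n$. Thus $W$ has codimension at least $n$ in ${\rm Spec}\,R/(z)$, which has pure dimension $|A|+2n$.

Suppose that $\bigoplus_{k<n}H^k(C^\bullet/zC^\bullet)$ is non-zero, and localize at a minimal prime of its support. This module then has finite length, and by Step 2 all terms of $C^\bullet/zC^\bullet$ have depth at least $n$. This contradicts the acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PS}. So $H^{n-1}(C^\bullet/zC^\bullet)=0$, which implies that $z$ is injective on $H^n(C^\bullet)$.

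\smallskip
{\it Step 4. A class supported on the critical locus.} Write $dx/x:=\bigwedge_{i=1}^ndx_i/x_i$, and set
$$\omega:=x^uz^{-\langle w,u\rangle}\,dx/x\in C^n.$$
Since all the $u_i$ are at least $1$, the form $x^{u-\ee_i}z^{-\langle w,u\rangle}\bigwedge_{k\ne i}dx_k/x_k$ belongs to $C^{n-1}[1/z]$. Its differential is $\pm\dd_iF\cdot\omega$. By Step 3, the class of $\omega$ in $H^n(C^\bullet)$ is therefore annihilated by the ideal
$$\mathfrak j:=R\cap(\dd_1F,\dots,\dd_nF)R[1/z].$$
The zero set of $\mathfrak j$ is the closure of $\{z\ne0,\ \nabla_xF=0\}$ in ${\rm Spec}\,R$.

\smallskip
{\it Step 5. Evaluation at $\xi$.} Set $b_i:=0$ for $i\notin J(\si)$, and choose $b_j\in\C$ for $j\in J(\si)$ so that
$$\overline F:=\sum_{v\in A\cap\si}a_vx^v+\sum_{j\in J(\si)}b_jx_j$$
satisfies $\dd_j\overline F(\xi)=0$ for these $j$. As $\xi_j=0$ for $j\in J(\si)$, the other derivatives of $\overline F$ at $\xi$ are those of $f_{\si^c}$. So $\xi$ is a critical point of $\overline F$.

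Define a ring homomorphism $\phi:R\to\C$ as follows. Send $\alpha_v$ to $a_v$ and $\beta_i$ to $b_i$. Send $x^mz^l$ to $\xi^m$ if its weight is $0$, and to $0$ otherwise. Similarly, define a $\phi$-linear map $\lambda:C^n\to\C$ by sending $x^mz^l\,dx/x$ to $\xi^{m-u}$ if the weight is $0$, and to $0$ otherwise. This makes sense: we have $m-u\in\Z^n$, and for $i\notin I$ the number $m_i$ is a positive integer, so that $m_i-u_i\ges0$. Clearly $\lambda(\omega)=1$.

Let $x^mz^l\bigwedge_{k\ne i}dx_k/x_k\in C^{n-1}$. The entries of $m+\ee_i-u$ outside $I$ are non-negative. The value of $\lambda$ on the differential of this form is $0$ if the weight is positive, and otherwise it is
$$\pm\,\xi^{m+\ee_i-u}\,\dd_i\overline F(\xi)=0.$$
So $\lambda$ factors through $H^n(C^\bullet)$. For $g\in\mathfrak j$ we then get $\phi(g)=\lambda(g\omega)=0$ by Step 4.

Hence the point $\phi$ is the limit of a sequence of points $(x,z,\alpha,\beta)$ with $z\ne0$ and $\nabla_xF=0$. Along this sequence $\alpha\to a$, and $\beta$ is bounded. We have $x\to0$, since $\phi(x_i)=0$: either $w_i>0$, or $i\in J(\si)$ and $\xi_i=0$. If $v$ is a vertex of $\si\cap\R^I$, then $x^v/z\to\xi^v\ne0$. So eventually $x\notin Z$, and $z=O(\rho(x))$. Finally the equation $\nabla_xF=0$ reads
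$$\nabla\Bigl(\sum_{v\in A}\alpha_vx^v\Bigr)=-z\beta=O(\rho(x)).$$
Thus (T) fails, and Proposition 2.2 is proved.

\msn
{\bf 2.3. Growth of Euler characteristics.} We need L\^e's attaching theorem \cite{Le1}, in the form for prepolar slices given in \cite{Ma}. Let $g(x,y)$ be a germ on $\C^n\times\C$. Assume that $\{y=0\}$ is transversal to all strata, other than $\{0\}$, of a Whitney stratification of $g^{-1}(0)$. Then the closure $\Gamma$ of $\{\nabla_xg=0,\ g\ne0\}$ is a curve or is empty near $0$. Up to homotopy, $F_g$ is obtained from the Milnor fiber of $g(x,0)$ by attaching cells of dimension $n$, whose number is the intersection number $(\Gamma\cdot{\rm div}\,g)_0$.

\msn
{\bf Proposition 2.3.} {\it If $f$ does not satisfy {\rm(T)}, there is a polynomial $g(x,y)$ in $n+1$ variables such that the $g_k:=g(x,y^k)$ have the same principal part as $f$, and $|\chi(F_{g_k})|\to\infty$ as $k\to\infty$.}

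\msn
{\it Proof.} Adding an element of $\mf\af$ to $f$ changes neither the principal part nor (T). So we may assume that $f$ is a polynomial. Take a sequence $(x^{(k)},h_k)\to(0,0)$ violating (T). Passing to a subsequence, we may assume that $\rho=|x^v|$ at all the $x^{(k)}$ for a fixed $v\in A$, and that the values $c_k$ of $-x^{-v}\nabla(f+h_k)$ at $x^{(k)}$ converge to some $c\in\C^n$. The function
$$f+h_k+\langle c_k,x-x^{(k)}\rangle\,x^v$$
has a critical point at $x^{(k)}$. Replace $f$ by $f+\langle c,x\rangle x^v$. Then the origin of $X\times S$ belongs to
$$\Sigma:=\text{the closure of}\ \{(x,h)\mid x\notin Z,\ \nabla(f+h)(x)=0\}.$$
This remains true if we add $\sum_vq_vx^v$ to $f$, where $q_v\in\mf^2$. Indeed, replacing each $q_v$ by its first order Taylor polynomial at $x^{(k)}$, we get an element of $S$ which tends to $0$ and has the same gradient at $x^{(k)}$ as $\sum_vq_vx^v$.

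Choose an algebraic Whitney stratification of $G^{-1}(0)$. Let $Q:X\to S$ be a general homogeneous quadratic map. The map $(x,Q)\mapsto(x,Q(x))$ is a submersion for $x\ne0$, so the graph of $Q$ is transversal to all strata outside the origin. Replace $f$ by $G(x,Q(x))\in f+\mf^2\af$. This changes $G$ by the automorphism $(x,h)\mapsto(x,h+Q(x))$. We may thus assume that $(0,0)\in\Sigma$, and that $X\times\{0\}$ is transversal to all strata outside the origin. By generic smoothness, $X\times\{h\}$ is transversal to all strata for $h$ outside a proper algebraic subset $\Delta\subset S$.

At a point $(x,h)\in\Sigma\cap G^{-1}(0)$, the slice $X\times\{h\}$ is {\it not} transversal to the stratum. Indeed, a limit of the lines $\C\,dG$ along $\Sigma$ annihilates the tangent spaces of both. The critical points of $f$ near $0$ lie in $f^{-1}(0)$. So the origin is an isolated point of $\Sigma\cap(X\times\{0\})$, and $(\Sigma,0)\to(S,0)$ is finite. This map is then surjective, since $\Sigma$ is the closure of a set defined by $n$ equations and has dimension at least $\dim S$.

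Take $h\in S\setminus\{0\}$ with $\C h\not\subset\Delta$, and set $g(x,y):=f(x)+yh(x)$. For small $y\ne0$ there are points $(x,yh)\in\Sigma$ with $x\to0$ as $y\to0$. They satisfy $g\ne0$, since $yh\notin\Delta$. So the curve $\Gamma$ passes through the origin. In a punctured neighborhood of the origin, $X\times\C h$ is transversal to the strata, and $\{y=0\}$ is transversal to the induced strata of $g^{-1}(0)$. The attaching theorem now gives $\chi(F_g)\ne\chi(F_f)$.

The finite map $(x,y)\mapsto(x,y^k)$ has degree $k$ and is totally ramified along $y=0$. Since nearby cycles commute with its direct image, we get
$$\chi(F_{g_k})=\chi(F_f)+k\bigl(\chi(F_g)-\chi(F_f)\bigr).$$
As $h\in\af$, the principal part of $g_k=f+y^kh$ is that of $f$. This proves Proposition 2.3.

\msn
{\bf 2.4. The descent morphism.} Since $S$ generates $\af$, the morphism
$$\Phi:\X\times S\to\Lc,\qquad(x,h)\mapsto s_{f+h}(x),$$
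defined near $E\times S$, is smooth. We have $\Theta\circ\Phi=G\circ(\pi\times{\rm id})$, and $\pi\times{\rm id}$ is an isomorphism over $\{G\ne0\}$. Nearby cycles commute with smooth pull-backs and projective direct images, also for mixed Hodge modules \cite{mhm}. So
$$\psi_G\Q_{X\times S}={\mathbf R}(\pi\times{\rm id})_*\Phi^*\psi_\Theta\Q_\Lc.$$
Taking the stalk at the origin, we get $H^j(F_G,\Q)=H^j_p$ as mixed Hodge structures with monodromy.

We define (3) to be the restriction morphism $H^j(F_G,\Q)\to H^j(F_f,\Q)$. It is obtained by applying $\psi_G$ to $\Q_{X\times S}\to\Q_{X\times\{0\}}$. Hence it is a morphism of mixed Hodge structures commuting with the monodromy.

Let $B_\ep\subset X$ be the open ball of radius $\ep$, and set
$$U_{\ep,\eta}:=\{(x,h)\in B_\ep\times S\mid\|h\|<\eta,\ 0<|G(x,h)|<\eta\}.$$
Let $\widetilde U_{\ep,\eta}$ be its infinite cyclic covering defined by $\log G$. By the definition of nearby cycles,
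\begin{equation}
H^j(F_G,\Q)=\varinjlim_{0<\eta\ll\ep\ll1}H^j(\widetilde U_{\ep,\eta},\Q).\tag{2.4.1}
\end{equation}
The next argument is a standard use of Thom's condition; compare \cite{JST}.

\msn
{\bf Proposition 2.4.} {\it If $f$ satisfies {\rm(T)}, then $(3)$ is bijective for every $j$.}

\msn
{\it Proof.} By (T), we have $\|\nabla_hG\|\les\|\nabla_xG\|$ on a neighborhood of the origin. On this neighborhood, $\nabla_xG\ne0$ wherever $G\ne0$, and any limit of the lines $\C\,dG$ has non-zero restriction to $TX$. Take a Whitney stratification of $G^{-1}(0)$ such that $f^{-1}(0)\times\{0\}$ is a union of strata. For small $\ep$, the sphere $\dd B_\ep$ is transversal in $X$ to the latter strata.

We claim that, for $\eta$ small enough, $\{f+h=t\}$ is transversal to $\dd B_\ep$ whenever $\|h\|<\eta$ and $0<|t|<\eta$. Otherwise we get, at a point of $(\dd B_\ep\cap f^{-1}(0))\times\{0\}$, a limit of the lines $\C\,dG$ whose restriction to $TX$ is spanned by $\sum_i\overline x_i\,dx_i$. This limit annihilates the tangent space of the stratum, contrary to the transversality.

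By Ehresmann's theorem, $(G,h)$ is a locally trivial fibration of $U_{\ep,\eta}$ over the product of a punctured disk and a ball. So the inclusion of $U_{\ep,\eta}\cap\{h=0\}$ in $U_{\ep,\eta}$ is a homotopy equivalence. The assertion follows from (2.4.1).

\head{3. Proofs of the main theorems}
We combine the preceding results, and then discuss some examples.

\msn
{\bf 3.1. Proofs of Theorems 1 and 2.} Adding a variable replaces $\Gp$ by $\Gp\times\R_{\ges0}$. The diagonal pairs of the latter are the $(\si\times\R_{\ges0},I)$ with $(\si,I)$ diagonal for $\Gp$. So the condition (a) of Theorem 2 does not depend on the number of variables.

Proposition 1.4 gives the formula (1) in Theorem 1, and (a)$\,\Rightarrow\,$(b). The implication (b)$\,\Rightarrow\,$(e) follows from (1.1.1). If (e) holds, Proposition 2.3 shows that every $f\in\Fc(p)$ in $n$ variables satisfies (T), and then (a) holds by Proposition 2.2. Thus (a), (b), (e) are equivalent.

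Assume (a). Applying the preceding argument in any number of variables, we see that every $f\in\Fc(p)$ satisfies (T). So (3) is an isomorphism by Proposition 2.4. Using this for both $f$ and $p$, regarded as functions of the same variables, we get $H^j(F_f,\Q)\cong H^j(F_p,\Q)$ as mixed Hodge structures with monodromy. This gives (d). The formula (2) holds for the polynomial $p$ by (1) and (1.1.1), and hence for every $f\in\Fc(p)$. This gives (c), and completes the proof of Theorem 1.

Finally, each of (c) and (d) implies (e). So Theorem 2 is also proved.

\msn
{\bf 3.2. Proof of Corollary 1.} For small $h\in S$, the function $f+h$ has the same Newton polyhedron as $f$, and it is Newton non-degenerate if $h$ is general. By semicontinuity and Kouchnirenko's theorem (\cite{Ko}, and \cite{BO} in the non-convenient case), we have $\mu(f)\ges\mu(f+h)\ges\nu(f)$, and the second inequality is an equality for general $h$. So $\mu(f)=\nu(f)$ if and only if $\mu(f+h)$ is constant for small $h$.

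If this holds, then (T) is satisfied by the theorem of L\^e, K.~Saito and Teissier that $\mu$-constant families satisfy Thom's condition (\cite{LS}, see also \cite{GK}). So $f$ is diagonally non-degenerate by Proposition 2.2. Diagonal non-degeneracy in turn implies the bijectivity of (3) by Theorem 1.

Assume now that (3) is bijective. We show that $\mu(f+h)$ is constant. We may suppose $\mu(f)>0$, so that $\af\subset\mf^2$. For $\eta\ll\ep\ll1$, the fibers of $(G,h)$ on $\widetilde U_{\ep,\eta}$ are transversal to $\dd B_\ep$, and the smooth ones form a fibration over a connected base. By (2.4.1), we may assume that the restriction from $\widetilde U_{\ep,\eta}$ to one smooth fiber, and hence to each of them, is surjective on reduced cohomology of degree $n-1$.

If there were a singular fiber, the restriction to a nearby smooth fiber would factor through its reduced cohomology, whose dimension is less than $\mu(f)$. So there is no singular fiber. Hence, for small $h$, all the critical points of $f+h$ in $B_\ep$ have critical value $0$. By the non-splitting theorem \cite{Le2}, there is then only one critical point, and it is the origin since $f+h\in\mf^2$. Thus $\mu(f+h)=\mu(f)$, and Corollary 1 follows.

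\msn
{\bf 3.3. Examples.} If $(\si(w),I)$ is diagonal and $w_j>0$, then some vertex of $\si(w)$ has positive $j$th coordinate, since $C(\si(w))$ meets $\R^n_{>0}$. We use this in the first two examples.

\msn
{\bf Example 3.3a.} Let $g(x_1,\dots,x_r)$ be {\it any} non-zero form of degree $d\ges2$. Then
$$f=g(x)+y_1x_1^{d-1}+\cdots+y_rx_r^{d-1}$$
is diagonally non-degenerate, and $g$ is one of its face polynomials. Indeed, let $(\si(w),I)$ be a diagonal pair, normalized by $e(w)=1$, and take a vertex of $\si(w)\cap\R^I$. If it is $y_ix_i^{d-1}$, the derivative with respect to $y_i$ does not vanish on $\Tb_I$. Otherwise it is a monomial of $g$, and it contains a variable $x_i$ of weight at most $1/d$. Then $y_i$ has positive weight. So $y_ix_i^{d-1}$ is a vertex of $\si(w)^c$, and we conclude in the same way.

\msn
{\bf Example 3.3b.} Set
$$c:=x_3\bigl((x_1+x_2)^2+x_1x_3+x_3^2\bigr),\qquad f:=c+x_1^3x_4.$$
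The only degenerate compact face is the edge $\tau$ with $f_\tau=x_3(x_1+x_2)^2$. If $(\si(w),I)$ is diagonal and $\si(w)\cap\R^I=\tau$, then $0<w_1=w_2<w_3$ and $w_4\ges w_3-w_1>0$. So $x_1^3x_4$ is a vertex of the compact face $\si(w)$, and the derivative with respect to $x_4$ does not vanish on $\Tb_I$. Thus $f$ is diagonally non-degenerate.

All compact faces containing the vertex $x_1^3x_4$ have $k(\si)>d(\si)$. So (2) gives
$$\chi(F_f)=\chi(\{c=1\})=3\,\chi({\mathbb P}^2\setminus\{c=0\})=0,$$
since the cubic is the union of a conic and a tangent line. For a Newton non-degenerate function with the same Newton polyhedron the line is transversal to the conic, and the Euler characteristic is $3$.

\msn
{\bf Example 3.3c.} With $c$ as above, let $p=c+x_1^4+x_2^4$ and $n=3$. Now $(\tau,\{1,2,3\})$ is a diagonal pair, so $p$ is not diagonally non-degenerate. The only singular point of the cubic is $(1:-1:0)$, of type $A_3$. For any $f$ in three variables with principal part $p$, the quartic part of $f$ does not vanish at this point. So $f$ is superisolated, and $\mu(f)=2^3+3=11$, see \cite{Lu}. Thus the additional variable is necessary in Theorem 2\,(e).

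\msn
{\bf Example 3.3d.} For a single function with a non-isolated singularity, (2) does not imply diagonal non-degeneracy. Let $f=(x_1+x_2)^2+x_1^2x_3$. Its principal part $(x_1+x_2)^2$ is not diagonally non-degenerate. Both sides of (2) are nevertheless equal to $1+\theta\kappa$, where $\kappa$ is the class of $\Q$ with $T_s=-1$.

\begin{thebibliography}{JKSY\,26}
\bibitem[BMM\,94]{BMM} Brian\c con, J., Maisonobe, Ph., Merle, M., Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom, Invent.\ Math.\ 117 (1994), 531--550.
\bibitem[BrGu\,03]{BG} Bruns, W., Gubeladze, J., Divisorial linear algebra of normal semigroup rings, Algebr.\ Represent.\ Theory 6 (2003), 139--168.
\bibitem[BrOl\,16]{BO} Brzostowski, S., Oleksik, G., On combinatorial criteria for non-degenerate singularities, Kodai Math.\ J.\ 39 (2016), 455--468.
\bibitem[BuNi\,20]{BN} Bultot, E., Nicaise, J., Computing motivic zeta functions on log smooth models, Math.\ Z.\ 295 (2020), 427--462.
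\bibitem[DeHo\,01]{DH} Denef, J., Hoornaert, K., Newton polyhedra and Igusa's local zeta function, J.\ Number Theory 89 (2001), 31--64.
\bibitem[DeLo\,01]{DL} Denef, J., Loeser, F., Geometry on arc spaces of algebraic varieties, Progr.\ Math.\ 201, Birkh\"auser, Basel, 2001, 327--348.
\bibitem[GaKl\,99]{GK} Gaffney, T., Kleiman, S.L., Specialization of integral dependence for modules, Invent.\ Math.\ 137 (1999), 541--574.
\bibitem[Gu\,02]{Gu} Guibert, G., Espaces d'arcs et invariants d'Alexander, Comment.\ Math.\ Helv.\ 77 (2002), 783--820.
\bibitem[Ho\,72]{Ho} Hochster, M., Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann.\ Math.\ 96 (1972), 318--337.
\bibitem[JST\,23]{JST} Joi\c ta, C., Stockinger, M., Tib\u ar, M., Tame deformations of highly singular function germs, arXiv:2310.07340.
\bibitem[JKSY\,26]{JKSY} Jung, S.-J., Kim, I.-K., Saito, M., Yoon, Y., Spectral pairs of Newton non-degenerate polynomials with isolated singularities, arXiv:2611.03464.
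\bibitem[Ko\,76]{Ko} Kouchnirenko, A.G., Poly\`edres de Newton et nombres de Milnor, Invent.\ Math.\ 32 (1976), 1--31.
\bibitem[Le\,73a]{Le1} L\^e, D.T., Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe, Ann.\ Inst.\ Fourier 23 (1973), 261--270.
\bibitem[Le\,73b]{Le2} L\^e, D.T., Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e, Indag.\ Math.\ 35 (1973), 403--409.
\bibitem[LeSa\,73]{LS} L\^e, D.T., Saito, K., La constance du nombre de Milnor donne des bonnes stratifications, C.\ R.\ Acad.\ Sci.\ Paris 277 (1973), 793--795.
\bibitem[LeNg\,19]{LN} L\^e, Q.T., Nguyen, T.T., Geometry of nondegenerate polynomials: Motivic nearby cycles and cohomology of contact loci, arXiv:1903.07262.
\bibitem[Lu\,87]{Lu} Luengo, I., The $\mu$-constant stratum is not smooth, Invent.\ Math.\ 90 (1987), 139--152.
\bibitem[Ma\,95]{Ma} Massey, D.B., L\^e cycles and hypersurface singularities, Lect.\ Notes Math.\ 1615, Springer, Berlin, 1995.
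\bibitem[MaTa\,12]{MT} Matsui, Y., Takeuchi, K., Motivic Milnor fibers and Jordan normal forms of Milnor monodromies, arXiv:1202.5076.
\bibitem[Mo\,18]{Mo} Mondal, P., How many zeroes? Counting the number of solutions of systems of polynomials via geometry at infinity, arXiv:1806.05346; see also arXiv:1607.04860.
\bibitem[PeSz\,73]{PS} Peskine, C., Szpiro, L., Dimension projective finie et cohomologie locale, Publ.\ Math.\ IHES 42 (1973), 47--119.
\bibitem[Sa\,90]{mhm} Saito, M., Mixed Hodge modules, Publ.\ RIMS, Kyoto Univ.\ 26 (1990), 221--333.
\bibitem[Sa\,20]{Sa} Saito, M., Descent of nearby cycle formula for Newton non-degenerate functions, arXiv preprint, 2020.
\bibitem[Stan\,74]{Stan} Stanley, R.P., Combinatorial reciprocity theorems, Adv.\ Math.\ 14 (1974), 194--253.
\bibitem[Stap\,17]{Stap} Stapledon, A., Formulas for monodromy, Res.\ Math.\ Sci.\ 4 (2017), Paper No.\ 8.
\bibitem[Stee\,13]{Stee} Steenbrink, J.H.M., Motivic Milnor fibre for nondegenerate function germs on toric singularities, arXiv:1310.6914.
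\bibitem[Stev\,14]{Stev} Stevens, J., Conjectures on stably Newton degenerate singularities, arXiv:1406.0328.
\bibitem[Wa\,99]{Wa} Wall, C.T.C., Newton polytopes and non-degeneracy, J.\ Reine Angew.\ Math.\ 509 (1999), 1--19.
\end{thebibliography}
\end{document}
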